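\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\Sf}{\Sigma_{\rm f}}
\newcommand{\Sc}{\Sigma_{\rm c}}
\newcommand{\Sw}{\Sigma_{\rm w}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{The Full Sharp-Interface Limit of a Diffuse-Interface\\
Landau--de Gennes Droplet Model: Cracks and Wall Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Landau--de Gennes model of nematic droplets with phase-field thickness $\eps$ and exterior relaxation length $\kappa$. Guan, Wang, and Zhang computed its sharp-interface limit at $C^2$ droplets that avoid the container wall and carry an $H^1$ tensor field, and left the general case open. We prove compactness and full $\Gamma$-convergence in every bounded Lipschitz container, for every limiting ratio $r=\lim\kappa/\eps\in[0,+\infty]$. The limit is defined on sets of finite perimeter and $SBV^2$ tensor fields. For $r>0$ it contains two new surface terms. An internal crack pays for two phase transitions and for an explicit geodesic distance between its traces. Contact with the wall pays for one phase transition and no tensor relaxation. For $r=0$ cracks have infinite energy. It follows that minimizers converge up to subsequences, and that minimal energies converge uniformly in $\kappa/\eps$. For every $r>0$ we give examples in which all minimizers of the limit touch the wall, and examples in which all are cracked. In these examples the regular class does not give the correct limiting minimal energy.
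\end{abstract}

\section{Introduction}
The shape of a nematic droplet in an isotropic liquid results from a competition between elasticity, surface tension, and the anchoring of the molecules at its surface. When elastic distortion is expensive, it may also be favorable for the order parameter to jump across surfaces inside the droplet. Sharp-interface theories that allow such jumps were studied by Ball and Bedford \cite{BB} and, for droplets with inner boundaries, by Giacomini and Paparini \cite{GP}. There the cost of a jump is part of the model.

In a diffuse-interface theory the surface energies have to be derived. For theories in which the nematic order parameter itself describes the isotropic--nematic transition, see \cite{LW,LWZ}. Wu et al.\ \cite{Wu} instead coupled the $Q$-tensor to a separate phase field $\phi$ of thickness $\eps$ and studied the limit $\eps\to0$. Their elastic energy acts on the whole container, so that $Q$ cannot jump. In the improved model of Shi et al., which we use in the form given in \cite{GWZ}, the elastic energy carries the weight $\phi^2$, and $Q$ relaxes to zero outside the droplet over a second length $\kappa$.

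The closest earlier result is due to Guan, Wang, and Zhang \cite{GWZ}. For every limit $r\in[0,+\infty]$ of $\kappa/\eps$ they found an interfacial density $\gamma_r$. They proved matching lower and upper bounds at the pairs $(Q,A)$ for which the droplet $A$ has $C^2$ boundary, $A$ is compactly contained in the container, and $Q\in H^1(A)$. Bounded energy does not force the limit into this class, so their theorem does not identify the limit of minimizers. In \cite[Section~6]{GWZ} they list as open the extension to sets of finite perimeter and $SBV^2$ fields, together with the density of internal jumps. Thus two questions arise: \emph{what is the limit energy of an arbitrary configuration, and do the configurations outside the regular class matter for minimizers?}

We answer both. Theorem~\ref{thm:main} gives compactness and the full $\Gamma$-limit in all regimes. A crack with traces $Q^\pm$ costs two phase transitions plus a multiple of the distance from $Q^-$ to $Q^+$ in the metric $|q|\,|dq|$. For $r>0$ this is \emph{strictly less than the cost of two free surfaces} exactly when $Q^+:Q^->0$, because the tensor can then cross the thin isotropic gap without melting. At the wall the relaxation cost is absent. Theorem~\ref{thm:gap} shows that, for every $r>0$, both cracks and wall contact occur in global minimizers.

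The proof has to deal with three points. First, the two phase transitions along a crack have opposite orientations, and so they cancel in the transition measures used in \cite{GWZ}. We keep from \cite{GWZ} the $Q$-dependent primitive and the splitting at a small level of $\phi$, but multiply the primitive by a function of $Q$ that has opposite signs at the two traces. This is in the spirit of the jointly convex integrands of \cite[Chapter~5]{AFP}. The double counting of collapsed voids is known from Braides, Chambolle, and Solci \cite{BCS} for densities depending on the normal, and from Bucur and Giacomini \cite{BG} for Robin energies.

Second, the relaxation cost must be found without normal coordinates. We observe that the energy controls $\int|Q||\nabla Q|$, and that the part of this integral over $\{\phi>\eta\}$ cannot concentrate. The geodesic-distance method for vectorial phase transitions \cite{Baldo,FT} then applies. It replaces the capacity estimate of \cite{GWZ} and also gives strong compactness in $L^p$ for $p<3$.

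Third, recovery sequences are needed for rough configurations in a Lipschitz container. For $r>0$ we reduce to polyhedral configurations by a theorem of Conti, Focardi, and Iurlano \cite{CFI}, and treat faces, edges, and the wall in turn. For $r=0$ the approximation has to keep the traces exactly zero, and we use a different argument.

Section~\ref{sec:model} states the results and Section~\ref{sec:prelim} proves compactness. The lower and upper bounds occupy Sections~\ref{sec:lower} and~\ref{sec:upper}. Minimizers are studied in Section~\ref{sec:min}, and Section~\ref{sec:conclusion} concludes. The geodesic distance is computed in the appendix.

\section{Model and main results}\label{sec:model}
\subsection{Diffuse-interface energy}
Let $\Omega\subset\R^3$ be a bounded connected open set with Lipschitz boundary. Fix $V_0\in(0,|\Omega|)$ and $\lambda,w_p,w_v,\omega>0$. Let $\Sz$ be the space of symmetric traceless $3\times3$ matrices with the Frobenius product $p:q$. For $b>0$ and $a<b^2/27$ put
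\[
f(q):=\frac1{2\lambda}\Bigl(\frac a2|q|^2-\frac b3\operatorname{tr}q^3+\frac14|q|^4-B_{\min}\Bigr),
\]
with $B_{\min}$ chosen so that $\min f=0$. Then $c|q|^4-C\le f(q)\le C(1+|q|^4)$, and $f$ vanishes exactly on
\[
\mathcal N:=\{q_n:=s_+(n\otimes n-\tfrac13I):n\in\mathbb S^2\},\qquad s_+:=\tfrac14\bigl(b+\sqrt{b^2-24a}\bigr).
\]
Set $W(s):=s^2(1-s)^2$ and
\[
F(q,\xi):=\bigl(|\xi|^2+\omega|(q+\tfrac{s_+}3I)\xi|^2\bigr)^{1/2}.
\]
The function $F$ is a norm in $\xi\in\R^3$ and is convex in $q$. The energy of \cite{GWZ} is $E_{\eps,\kappa}(Q,\phi):=\int_\Omega\mathsf e_\eps(Q,\phi)\,dx$, where
\begin{align*}
\mathsf e_\eps(Q,\phi)&:=\phi^2\bigl(|\nabla Q|^2+f(Q)\bigr)+w_p\bigl(\eps^{-1}W(\phi)+\eps F(Q,\nabla\phi)^2\bigr)+\mathsf v_\eps(Q,\phi),\\
\mathsf v_\eps(Q,\phi)&:=\frac{w_v}2\bigl(\kappa|\nabla Q|^2+\kappa^{-1}(1-\phi)^2|Q|^2\bigr).
\end{align*}
The three terms of $\mathsf e_\eps$ are the bulk, mixing, and void densities. The admissible classes, without and with the volume constraint, are
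\[
\mathcal X:=\{(Q,\phi)\in H^1(\Omega;\Sz)\times H^1_0(\Omega):0\le\phi\le1\},\qquad
\mathcal A:=\Bigl\{(Q,\phi)\in\mathcal X:\int_\Omega\phi\,dx=V_0\Bigr\}.
\]

\subsection{Relative scaling and effective interfacial densities}
We let $\eps\to0$ along a sequence, with $\kappa=\kappa_\eps\to0$ and $r_\eps:=\kappa/\eps\to r\in[0,+\infty]$, and write $E_\eps:=E_{\eps,\kappa_\eps}$. For $r\in(0,+\infty]$, with $1/\infty:=0$, define
\[
B_r(q,s):=w_pW(s)+\frac{w_v}{2r}|q|^2(1-s)^2,\qquad
m_r(q,\nu):=2\sqrt{w_p}\,F(q,\nu)\int_0^1\sqrt{B_r(q,s)}\,ds,
\]
and let $m_0:=\sup_{r>0}m_r$. Thus $m_0(q,\nu)=+\infty$ for $q\ne0$, while for all $r$ and all $\nu\in\mathbb S^2$
\[
m_r(0,\nu)=\sigma_0:=\frac{w_p}3\Bigl(1+\frac{\omega s_+^2}9\Bigr)^{1/2}.
\]
The cost $m_r$ is generated by the transition density
\[
\mathsf t_\eps(Q,\phi):=\eps^{-1}B_{r_\eps}(Q,\phi)+w_p\eps F(Q,\nabla\phi)^2,
\]
in terms of which
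\begin{equation}\label{eq:split}
\mathsf e_\eps(Q,\phi)=\phi^2\bigl(|\nabla Q|^2+f(Q)\bigr)+\mathsf t_\eps(Q,\phi)+\frac{w_v\kappa}2|\nabla Q|^2.
\end{equation}

Let $d(p,q)$ be the infimum of $\int_0^1|c||c'|\,dt$ over Lipschitz curves $c$ in $\Sz$ from $p$ to $q$. By Lemma~\ref{lem:distance},
\begin{equation}\label{eq:d}
d(p,q)=\frac12\sqrt{(|p|^2+|q|^2)^2-4\max\{p:q,0\}^2}.
\end{equation}
In particular $d(q,0)=|q|^2/2$. The free-surface density of \cite{GWZ} and the new crack density are
\[
\gamma_r(q,\nu):=m_r(q,\nu)+\frac{w_v}2|q|^2,\qquad
g_r(p,q,\nu):=m_r(p,\nu)+m_r(q,\nu)+w_v\,d(p,q).
\]
For $r>0$ one has $g_r(p,q,\nu)\le\gamma_r(p,\nu)+\gamma_r(q,\nu)$, with strict inequality exactly when $p:q>0$. For $p,q\in\mathcal N$ this means that the directors make an angle smaller than $\arccos(1/\sqrt3)$.

\subsection{General configurations and main results}
We follow \cite{AFP} for $BV$ notation. A function $Q\in SBV$ belongs to $SBV^2$ if $\nabla Q\in L^2$ and $\HH(J_Q)<\infty$. Set
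\[
\mathcal X_0:=\{(Q,A):A\subset\Omega\text{ has finite perimeter},\ Q\in SBV^2(\Omega;\Sz),\ Q=0\text{ a.e.\ in }\Omega\setminus A\},
\]
and $\mathcal A_0:=\{(Q,A)\in\mathcal X_0:|A|=V_0\}$. We extend $Q$ by zero. The reduced boundary $\partial^*A$, its outer normal $\nu_A$, and the set $A^{(1)}$ of points of density one are taken in $\R^3$. The \emph{free surface}, the \emph{crack set}, and the \emph{wall contact set} are
\[
\Sf:=\partial^*A\cap\Omega,\qquad \Sc:=J_Q\cap A^{(1)},\qquad \Sw:=\partial^*A\cap\partial\Omega .
\]
They are disjoint, and $\Sc\subset\Omega$. Up to $\HH$-null sets, the jump set of $(Q,\chi_A)$ in $\Omega$ is $\Sf\cup\Sc$. On $\partial^*A$ we write $Q^-$ for the inner trace; the outer trace is zero. Define
\begin{equation}\label{eq:limit}
\begin{aligned}
E_0^r(Q,A):={}&\int_A\bigl(|\nabla Q|^2+f(Q)\bigr)dx+\int_{\Sf}\gamma_r(Q^-,\nu_A)\,d\HH\\
&+\int_{\Sc}g_r(Q^+,Q^-,\nu_Q)\,d\HH+\int_{\Sw}m_r(Q^-,\nu_A)\,d\HH .
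\end{aligned}
\end{equation}
For $r=0$ this is finite exactly when $Q\in H^1(\R^3;\Sz)$, and then the surface terms add up to $\sigma_0\HH(\partial^*A)$.

\begin{theorem}\label{thm:main}
Let $\eps,\kappa_\eps\to0$ with $\kappa_\eps/\eps\to r\in[0,+\infty]$.
\begin{enumerate}
\item[\rm(i)] If $(Q_\eps,\phi_\eps)\in\mathcal X$ has bounded energy, then along a subsequence $(Q_\eps,\phi_\eps)\to(Q,\chi_A)$ strongly in $L^p(\Omega)$ for all $1\le p<3$, with $(Q,A)\in\mathcal X_0$.
\item[\rm(ii)] If $(Q_\eps,\phi_\eps)\in\mathcal X$ converges in $L^1(\Omega)$ to $(Q,\chi_A)$ with $(Q,A)\in\mathcal X_0$, then
\[
\liminf_{\eps\to0}E_\eps(Q_\eps,\phi_\eps)\ge E_0^r(Q,A).
\]
\item[\rm(iii)] If $(Q,A)\in\mathcal X_0$ has finite energy, there are $(Q_\eps,\phi_\eps)\in\mathcal X$ converging to $(Q,\chi_A)$ in $L^2(\Omega)$ with
\[
\limsup_{\eps\to0}E_\eps(Q_\eps,\phi_\eps)\le E_0^r(Q,A).
\]
If $(Q,A)\in\mathcal A_0$, they can be chosen in $\mathcal A$.
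\end{enumerate}
Thus, when the functionals are extended by $+\infty$, $E_\eps$ $\Gamma$-converges to $E_0^r$ in $L^2$, both with and without the volume constraint.
\end{theorem}

Let $\mathcal A_0^{\rm reg}$ consist of the pairs in $\mathcal A_0$ with $A\Subset\Omega$ open, $\partial A\in C^2$, and $Q\in H^1(A;\Sz)$. On this class the second line of \eqref{eq:limit} vanishes, and Theorem~\ref{thm:main} contains the main theorem of \cite{GWZ}. We do not use that theorem in the proof.

\begin{corollary}\label{cor:min}
The minima of $E_{\eps,\kappa}$ on $\mathcal A$ and of $E_0^r$ on $\mathcal A_0$ are attained. If $\eps,\kappa\to0$ and $\kappa/\eps\to r$, minimizers of $E_{\eps,\kappa}$ converge in $L^2$, up to subsequences, to minimizers of $E_0^r$. The function $r\mapsto\min_{\mathcal A_0}E_0^r$ is continuous on $[0,+\infty]$, and, with no condition on $\kappa/\eps$,
\[
\lim_{(\eps,\kappa)\to(0,0)}\Bigl|\min_{\mathcal A}E_{\eps,\kappa}-\min_{\mathcal A_0}E_0^{\kappa/\eps}\Bigr|=0 .
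\]
\end{corollary}

\begin{theorem}\label{thm:gap}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $r\in(0,+\infty]$. Suppose that $E_0^r(Q_0,\Omega)<\sigma_0\HH(\partial\Omega)$ for some $Q_0\in H^1(\Omega;\Sz)$; this holds in every $\Omega$ once $\lambda$ is large. Then, for all $V_0$ sufficiently close to $|\Omega|$,
\[
\min_{\mathcal A_0}E_0^r<\inf\{E_0^r(Q,A):(Q,A)\in\mathcal A_0,\ \HH(\Sw)=0\}.
\]
\item[\rm(ii)] For every $r\in(0,+\infty]$ and all $a,b,\lambda,\omega$ as above, there are a polyhedral domain $\Omega$ and values of $w_p,w_v,V_0$ such that
\[
\min_{\mathcal A_0}E_0^r<\inf\{E_0^r(Q,A):(Q,A)\in\mathcal A_0,\ \HH(\Sc)=0\}.
\]
\item[\rm(iii)] For $r=0$ one always has $\min_{\mathcal A_0}E_0^0=\inf_{\mathcal A_0^{\rm reg}}E_0^0$.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} it follows that $\lim_{\eps\to0}\min_{\mathcal A}E_\eps<\inf_{\mathcal A_0^{\rm reg}}E_0^r$.
\end{theorem}

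\section{Compactness and Geometric Preliminaries}\label{sec:prelim}
Let $T_M$ be the nearest-point projection of $\Sz$ onto $\{|q|\le M\}$, and let $\beta(t):=\max\{0,\min\{t,1\}\}$. We use Ambrosio's theorem \cite[Theorems~4.7, 4.8, and~5.22]{AFP} in the following form. If $V_j\in SBV^2(\Omega;\R^m)$, $V_j\to V$ in $L^1$, and $\|V_j\|_\infty+\|\nabla V_j\|_2+\HH(J_{V_j})$ is bounded, then
\begin{equation}\label{eq:ambrosio}
V\in SBV^2,\qquad\nabla V_j\rightharpoonup\nabla V\text{ in }L^2,\qquad\HH(J_V)\le\liminf_j\HH(J_{V_j}).
\end{equation}

\subsection{Compactness of bounded-energy sequences}
\begin{proposition}[Compactness]\label{prop:compact}
Theorem~\ref{thm:main}{\rm(i)} holds. Moreover, for each $\eta\in(0,1)$ there are functions $h_\eps\ge0$, bounded in $L^{4/3}(\Omega)$, such that
\begin{equation}\label{eq:key}
w_v(1-\eta)|Q_\eps||\nabla Q_\eps|\le\mathsf v_\eps(Q_\eps,\phi_\eps)\chi_{\{\phi_\eps\le\eta\}}+h_\eps .
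\end{equation}
\end{proposition}
\begin{proof}
The mixing energy bounds $\int\sqrt{W(\phi_\eps)}|\nabla\phi_\eps|\,dx$ and $\eps^{-1}\int W(\phi_\eps)\,dx$. As in \cite{Modica}, a subsequence of $\phi_\eps$ converges a.e.\ to $\chi_A$, where $A$ has finite perimeter.

On $\{\phi_\eps\le\eta\}$, inequality \eqref{eq:key} follows from the arithmetic--geometric mean inequality. On $\{\phi_\eps>\eta\}$, the bulk energy bounds $Q_\eps$ in $L^4$ and $\nabla Q_\eps$ in $L^2$. So we can take $h_\eps:=w_v|Q_\eps||\nabla Q_\eps|\chi_{\{\phi_\eps>\eta\}}$. Since also $\int(1-\phi_\eps)^2|Q_\eps|^2dx\le C\kappa$, we obtain
\begin{equation}\label{eq:W11}
\int_\Omega\bigl(|Q_\eps|^2+|Q_\eps||\nabla Q_\eps|\bigr)dx\le C.
\end{equation}
Thus $|Q_\eps|Q_\eps$ is bounded in $W^{1,1}(\Omega)$, hence in $L^{3/2}$, and a subsequence converges a.e. The map $q\mapsto|q|q$ is a homeomorphism. Therefore $Q_\eps$ is bounded in $L^3$ and converges a.e., and so in $L^p$ for $p<3$, to some $Q$. Fatou's lemma gives $Q=0$ a.e.\ outside $A$.

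Following \cite{LPW,GWZ}, we use the coarea formula to choose $t_\eps\in(1/3,2/3)$ such that the sets $\{\phi_\eps>t_\eps\}$ have bounded perimeter, and set
\begin{equation}\label{eq:V}
V_\eps^M:=T_M(Q_\eps)\chi_{\{\phi_\eps>t_\eps\}}.
\end{equation}
Then $V_\eps^M\to T_M(Q)$ in $L^1$, and $\|\nabla V_\eps^M\|_2+\HH(J_{V_\eps^M})$ is bounded independently of $\eps$ and $M$. By \eqref{eq:ambrosio}, $T_M(Q)\in SBV^2$, with the same bound.

Next, $|\nabla(Q_\eps-T_1(Q_\eps))|\le2|Q_\eps||\nabla Q_\eps|$. By \eqref{eq:W11}, $Q-T_1(Q)\in BV$, and so $Q\in BV$. The Cantor part $D^cQ=D^c(Q-T_M(Q))$ vanishes on the set where the approximate limit of $Q$ has norm at most $M$ \cite[Proposition~3.92]{AFP}. As $M$ is arbitrary, $D^cQ=0$. Finally, $\nabla Q=\nabla T_M(Q)$ a.e.\ on $\{|Q|\le M\}$, and each point of $J_Q$ lies in $J_{T_M(Q)}$ for all large $M$. The uniform bound and Fatou's lemma give $Q\in SBV^2$.
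\end{proof}

\subsection{Boundary layers of Lipschitz sets}
The following lemma takes the place of tubular coordinates at the wall.

\begin{lemma}\label{lem:layer}
Let $U$ be a bounded open set with Lipschitz boundary, and let $\delta_U:=\dist(\cdot,\R^3\setminus U)$. For every continuous $H:\overline U\times\mathbb S^2\times[0,R]\to\R$,
\[
\lim_{\eps\to0}\frac1\eps\int_{\{0<\delta_U<R\eps\}}H\Bigl(x,-\nabla\delta_U,\frac{\delta_U}\eps\Bigr)dx=\int_{\partial U}\int_0^RH(y,\nu_U,z)\,dz\,d\HH(y).
\]
\end{lemma}
\begin{proof}
As $s\downarrow0$, both $\beta(\delta_U/s)$ and $1-\beta(\dist(\cdot,U)/s)$ converge to $\chi_U$ in $L^1(\R^3)$. Their total variations add up to $s^{-1}|\{\dist(\cdot,\partial U)<s\}|$. This tends to $2\HH(\partial U)$, because the Minkowski content of a Lipschitz image of a compact planar set equals its $\HH$ measure \cite[Theorem~3.2.39]{Federer}. By lower semicontinuity, each of the two total variations tends to $\HH(\partial U)$. Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP} now gives, for continuous $H_0$,
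\[
\frac1s\int_{\{0<\delta_U<s\}}H_0(x,-\nabla\delta_U)\,dx\to\int_{\partial U}H_0(y,\nu_U)\,d\HH .
\]
Taking $s=z_1\eps$ and $s=z_2\eps$ and subtracting proves the claim for $H_0(x,\nu)\chi_{[z_1,z_2)}(z)$. Finite sums of such functions approximate $H$ uniformly.
\end{proof}

\section{Lower Bound}\label{sec:lower}
In this section $(Q_\eps,\phi_\eps)\in\mathcal X$ has bounded energy and converges to $(Q,\chi_A)$ in $L^2$ and a.e. By Proposition~\ref{prop:compact}, it is enough to prove Theorem~\ref{thm:main}(ii) for such sequences. The densities $\mathsf t_\eps$ and $\mathsf v_\eps$ are evaluated at $(Q_\eps,\phi_\eps)$.

\subsection{The bulk contribution}
\begin{proposition}[Bulk lower bound]\label{prop:bulk}
One has
\[
\liminf_{\eps\to0}\int_\Omega\phi_\eps^2\bigl(|\nabla Q_\eps|^2+f(Q_\eps)\bigr)dx\ge\int_A\bigl(|\nabla Q|^2+f(Q)\bigr)dx.
\]
\end{proposition}
\begin{proof}
The potential term is handled by Fatou's lemma. The fields \eqref{eq:V} satisfy $|\nabla V_\eps^M|\le|\nabla Q_\eps|$, and $\phi_\eps\nabla V_\eps^M\rightharpoonup\chi_A\nabla T_M(Q)$ in $L^2$ by \eqref{eq:ambrosio}. Use weak lower semicontinuity and let $M\to\infty$.
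\end{proof}

\subsection{A calibration lemma}
Both surface estimates come from the following observation.

\begin{lemma}\label{lem:calibration}
Let $U\subset\R^3$ be open. Let $S\subset U$ be a countably $\HH$-rectifiable Borel set with unit normal $\nu$ and $\HH(S)<\infty$. Let $\mu_\eps\ge0$ be bounded in $L^1(U)$. Suppose that for each $i\in\mathbb N$ there are fields $X_\eps^i\in W^{1,1}(U;\R^3)$, converging in $L^1$ to $X^i\in BV(U;\R^3)$, such that
\[
|\dv X_\eps^i|\le\mu_\eps+h_\eps^i,\qquad\sup_\eps\|h_\eps^i\|_{L^{4/3}(U)}<\infty.
\]
Then
\[
\liminf_{\eps\to0}\int_U\mu_\eps\,dx\ge\int_S\sup_i\bigl|\bigl((X^i)^+-(X^i)^-\bigr)\cdot\nu\bigr|\,d\HH .
\]
\end{lemma}
\begin{proof}
Pass to a subsequence that realizes the lower limit and along which $\mu_\eps\,dx$ converges weakly-$*$ to a measure $\mu$ on $U$. Fix $i$, and let $h^i$ be a weak $L^{4/3}$ limit point of $h_\eps^i$. Then $|\dv X^i|\le\mu+h^i\,dx$ as measures. The restriction of $\dv X^i$ to $S$ is $((X^i)^+-(X^i)^-)\cdot\nu\,\HH\mres S$ \cite[Theorem~3.77]{AFP}, and $|S|=0$. Hence the Radon--Nikodym density of $\mu$ with respect to $\HH\mres S$ is at least $|((X^i)^+-(X^i)^-)\cdot\nu|$ almost everywhere. Take the supremum over $i$ and integrate.
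\end{proof}

\subsection{The phase-transition contribution}
Fix $\eta\in(0,1)$. Choose $\ell>r$ if $r<\infty$, and $\ell=\infty$ otherwise. Then $B_{r_\eps}\ge B_\ell$ for small $\eps$. Let $m_\ell^\eta$ be defined like $m_\ell$, with the integral taken over $(\eta,1)$.

\begin{proposition}[Two-sided transition bound]\label{prop:transition}
One has
\[
\liminf_{\eps\to0}\int_{\{\phi_\eps>\eta\}}\mathsf t_\eps\,dx\ge\int_{\partial^*A}m_\ell^\eta(Q^-,\nu_A)\,d\HH+\int_{\Sc}\bigl(m_\ell^\eta(Q^+,\nu_Q)+m_\ell^\eta(Q^-,\nu_Q)\bigr)d\HH .
\]
\end{proposition}
\begin{proof}
For $e\in\mathbb S^2$ let $N(q,e):=\nabla_\xi F(q,e)$. This function is smooth. Since $F(q,\cdot)$ is a norm,
\[
|N(q,e)\cdot\xi|\le F(q,\xi),\qquad N(q,e)\cdot e=F(q,e).
\]
Given $\zeta\in C_c^1(\Sz;[-1,1])$, define on $\Sz\times[\eta,1]$
\[
Z(q,s):=2\sqrt{w_p}\,\zeta(q)N(q,e)\int_\eta^s\sqrt{B_\ell(q,t)}\,dt .
\]
As $\sqrt{B_\ell(q,t)}=(1-t)(w_pt^2+\frac{w_v}{2\ell}|q|^2)^{1/2}$ and $t\ge\eta$, the map $Z$ is $C^1$ with compact support, and $|Z|+|D_qZ|\le C(s-\eta)$.

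Let $X_\eps:=Z(Q_\eps,\max\{\phi_\eps,\eta\})$. Then $X_\eps\in H^1(\Omega;\R^3)$ and $|X_\eps|\le C\phi_\eps$. So $X_\eps$ has zero trace, and its extension by zero lies in $H^1(\R^3;\R^3)$. By the chain rule,
\begin{align*}
|\dv X_\eps|&\le2\sqrt{w_pB_\ell(Q_\eps,\phi_\eps)}\,F(Q_\eps,\nabla\phi_\eps)\chi_{\{\phi_\eps>\eta\}}+C\phi_\eps|\nabla Q_\eps|\\
&\le\mathsf t_\eps\chi_{\{\phi_\eps>\eta\}}+C\phi_\eps|\nabla Q_\eps|.
\end{align*}
The last term is bounded in $L^2$ and vanishes outside $\Omega$. Moreover $X_\eps\to X:=\chi_AZ(Q,1)\in BV(\R^3;\R^3)$ in $L^1$. The absolute value of the normal jump of $X$ is
\[
|Z(Q^-,1)\cdot\nu_A|\quad\text{on }\partial^*A,\qquad|(Z(Q^+,1)-Z(Q^-,1))\cdot\nu_Q|\quad\text{on }\Sc .
\]

Let $e$ range over a countable dense subset of $\mathbb S^2$. Let $\zeta$ range over a countable family such that, for any $p\ne q$, some member has $\zeta(p)=1$ and $\zeta(q)=-1$. One function for each ordered pair of disjoint closed rational balls suffices. At a point of $\Sc$, choose $\zeta(Q^\pm)=\pm1$ and let $e\to\nu_Q$. The normal jump then tends to $m_\ell^\eta(Q^+,\nu_Q)+m_\ell^\eta(Q^-,\nu_Q)$. At a point of $\partial^*A$, choose $\zeta(Q^-)=1$ and let $e\to\nu_A$, which gives $m_\ell^\eta(Q^-,\nu_A)$. Now apply Lemma~\ref{lem:calibration} with $U=\R^3$ and $S=\partial^*A\cup\Sc$.
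\end{proof}

\subsection{Tensor relaxation in the isotropic phase}
\begin{proposition}[Geodesic bound]\label{prop:void}
One has
\[
\liminf_{\eps\to0}\int_{\Omega\cap\{\phi_\eps\le\eta\}}\mathsf v_\eps\,dx\ge w_v(1-\eta)\Bigl(\frac12\int_{\Sf}|Q^-|^2d\HH+\int_{\Sc}d(Q^+,Q^-)\,d\HH\Bigr).
\]
\end{proposition}
\begin{proof}
For $z\in\Sz$ and $M\in\mathbb N$ let $\psi(q):=\min\{d(z,q),M\}$. Using a segment as competitor, we get
\[
|\psi(p)-\psi(q)|\le d(p,q)\le\max\{|p|,|q|\}\,|p-q|.
\]
Also $\psi$ is constant outside a compact set, so it is Lipschitz. For $e\in\mathbb S^2$, absolute continuity of $Q_\eps$ on almost every line parallel to $e$ gives $|\partial_e\psi(Q_\eps)|\le|Q_\eps||\nabla Q_\eps|$ a.e. By \eqref{eq:key}, the fields $X_\eps:=w_v(1-\eta)\psi(Q_\eps)e$ satisfy the hypotheses of Lemma~\ref{lem:calibration} with $U=\Omega$, $S=\Sf\cup\Sc$, and $\mu_\eps=\mathsf v_\eps\chi_{\{\phi_\eps\le\eta\}}$. Let $z$ and $e$ range over countable dense sets, and $M$ over $\mathbb N$. The supremum of $|\psi(Q^+)-\psi(Q^-)||e\cdot\nu|$ is $d(Q^+,Q^-)$, and $Q^+=0$ on $\Sf$.
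\end{proof}

The fields in this proof need not vanish on $\partial\Omega$. Accordingly, no relaxation term appears on $\Sw$.

\subsection{Proof of the lower-bound inequality}
Pointwise in $\Omega$,
\[
\mathsf e_\eps\ge\phi_\eps^2\bigl(|\nabla Q_\eps|^2+f(Q_\eps)\bigr)+\mathsf t_\eps\chi_{\{\phi_\eps>\eta\}}+\mathsf v_\eps\chi_{\{\phi_\eps\le\eta\}}.
\]
Add Propositions~\ref{prop:bulk}, \ref{prop:transition}, and~\ref{prop:void}. Then let $\eta\downarrow0$ and, if $r<\infty$, $\ell\downarrow r$. In every regime, including $r=0$, we have $m_\ell^\eta\uparrow m_r$. Monotone convergence proves Theorem~\ref{thm:main}(ii).\qed

\section{Recovery Sequences and the Upper Bound}\label{sec:upper}
Until Section~\ref{sec:assembly} we ignore the volume constraint and consider targets with $|Q|\le M$, where $M$ is fixed. For $u\in L^2(\Omega;\Sz\times\R)$ set
\[
E''(u):=\inf\Bigl\{\limsup_{\eps\to0}E_\eps(Q_\eps,\phi_\eps):(Q_\eps,\phi_\eps)\in\mathcal X,\ |Q_\eps|\le3M,\ (Q_\eps,\phi_\eps)\to u\text{ in }L^2\Bigr\}.
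\]
By a diagonal argument, $E''$ is lower semicontinuous in $L^2$, and the infimum is attained when it is finite. We shall prove
\begin{equation}\label{eq:goal}
E''(Q,\chi_A)\le E_0^r(Q,A)\qquad\text{for }(Q,A)\in\mathcal X_0\text{ with }|Q|\le M.
\end{equation}
In Sections~\ref{sec:profiles}--\ref{sec:construction} we assume $r>0$. Then $\eps/\kappa\to1/r<\infty$.

\subsection{One-dimensional profiles}\label{sec:profiles}
Free surfaces and cracks can be treated together. Let $\mathcal U:=\{(q,1):|q|\le M\}\cup\{(0,0)\}$. For $u^\pm=(q^\pm,v^\pm)\in\mathcal U$ set
\[
\hat g(u^+,u^-,\nu):=v^+m_r(q^+,\nu)+v^-m_r(q^-,\nu)+w_v\,d(q^+,q^-).
\]
This function is bounded, continuous, symmetric in $u^\pm$, and even in $\nu$. For a $\mathcal U$-valued map $u=(Q,v)\in SBV^2(\Omega)$ and a rectifiable set $S$, put
\[
\hat E(u,S):=\int_\Omega v\bigl(|\nabla Q|^2+f(Q)\bigr)dx+\int_{S\cap\Omega}\hat g(u^+,u^-,\nu)\,d\HH+\int_{\partial\Omega}v\,m_r(Q,\nu_\Omega)\,d\HH,
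\]
with inner traces in the last term. For $u=(Q,\chi_A)$ we have $\hat E(u,J_u)=E_0^r(Q,A)$.

Let $\mathcal P$ be the set of smooth $\varphi:\R\to[0,1]$ that vanish on $(-\infty,0]$ and equal $1$ for large arguments. Define
\[
J_r(\varphi;q,\nu):=\int_0^\infty\bigl(w_pF(q,\nu)^2|\varphi'|^2+B_r(q,\varphi)\bigr)dz .
\]
A \emph{profile} is a quadruple $\pi=(\varphi^-,\varphi^+,\Lambda,h)$. Here $\varphi^\pm\in\mathcal P$, $\Lambda>0$, and $h:[0,1]\to\Sz$ is Lipschitz with $h(0)=h(1)=0$ and $|h|\le2M$. It describes two phase transitions separated by an isotropic gap of width $\kappa\Lambda$, across which the tensor follows the curve $c(\tau):=(1-\tau)q^-+\tau q^++h(\tau)$. Its cost is
\[
\mathcal J(\pi;u^+,u^-,\nu):=\sum_\pm v^\pm J_r(\varphi^\pm;q^\pm,\nu)+\frac{w_v}2\int_0^1\bigl(\Lambda^{-1}|c'|^2+\Lambda|c|^2\bigr)d\tau .
\]
For fixed $\varphi$ and $\pi$, both $J_r$ and $\mathcal J$ are continuous in the remaining variables.

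\begin{lemma}\label{lem:profiles}
One has $\inf_{\varphi\in\mathcal P}J_r(\varphi;q,\nu)\le m_r(q,\nu)$ and $\inf_\pi\mathcal J(\pi;u^+,u^-,\nu)\le\hat g(u^+,u^-,\nu)$.
\end{lemma}
\begin{proof}
For $\sigma>0$ solve $\sqrt{w_p}F(q,\nu)\varphi'=(B_r(q,\varphi)+\sigma)^{1/2}$ with $\varphi(0)=0$. The solution reaches $1$ in finite time. Extend it by $0$ to the left and by $1$ to the right. Its cost is at most $2\sqrt{w_p}F(q,\nu)\int_0^1(B_r(q,s)+\sigma)^{1/2}ds$. Translate it slightly to the right, mollify, and let $\sigma\downarrow0$. This proves the first inequality.

It remains to treat the gap. If $q^+=q^-$, take $h=0$ and $\Lambda\downarrow0$. Otherwise take an almost optimal curve for $d(q^-,q^+)$. Composing it with $T_M$ does not increase $\int|c||c'|$, so we may assume that it lies in $\{|q|\le M\}$. Let $c_0:[0,l]\to\Sz$ be its arclength parametrization. Reparametrize it as $c_1:[0,\Lambda]\to\Sz$ with $|c_1'|=(|c_1|^2+\sigma)^{1/2}$. Then
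\[
\frac12\int_0^\Lambda\bigl(|c_1'|^2+|c_1|^2\bigr)dt\le\int_0^l\bigl(|c_0|^2+\sigma\bigr)^{1/2}ds .
\]
Choose $h$ so that $c(\tau)=c_1(\Lambda\tau)$, and let $\sigma\downarrow0$.
\end{proof}

\subsection{Polyhedral configurations}
Consider finitely many planes, each meeting $\partial\Omega$ in an $\HH$-null set. Let $K$ be their union and $K_1$ the union of their lines of intersection. The components of $\R^3\setminus K$ are called \emph{cells}, and those of $K\setminus K_1$ are called \emph{faces}. A \emph{polyhedral configuration} is a pair $(u,S)$ with the following two properties.
\begin{itemize}
\item On each cell $P$, the map $u=(Q,v)$ is the restriction of a Lipschitz map $(Q_P,v_P):\R^3\to\mathcal U$. In particular $v_P$ is constant.
\item The set $S$ is a union of faces, called \emph{marked}, and $u^+=u^-$ on $\Sigma\cap\Omega$ for every unmarked face $\Sigma$.
\end{itemize}

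We use the following result. It is \cite[Theorem~1.1]{CFI} with $p=2$ and $g_0(t)=t$, together with the corollary on strict convergence in \cite[Section~2]{CFI}.

\begin{theorem}[Conti--Focardi--Iurlano]\label{thm:CFI}
Let $U\subset\R^3$ be a ball and $u\in SBV^2(U;\R^m)$. There are maps $u_j\in SBV(U;\R^m)$, each affine in the interior of the simplices of a locally finite decomposition of $\R^3$, and bi-Lipschitz maps $\Phi_j$ of $\R^3$, equal to the identity outside $U$, such that:
\begin{enumerate}
\item[\rm(a)] $u_j\to u$ strictly in $BV(U)$, $\nabla u_j\to\nabla u$ in $L^2(U)$, and $\|u_j\circ\Phi_j-u\|_{BV(U)}\to0$;
\item[\rm(b)] $\|\Phi_j-\mathrm{id}\|_{W^{1,\infty}}\to0$ and $\HH(J_u\triangle\Phi_j^{-1}(J_{u_j}))\to0$;
\item[\rm(c)] for suitable orientations, $\int_{J_u\cap\Phi_j^{-1}(J_{u_j})}|u^+-u^-|\,|\nu_u-\nu_{u_j}\circ\Phi_j|\,d\HH\to0$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Polyhedral approximation]\label{prop:density}
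Let $(Q,A)\in\mathcal X_0$ with $|Q|\le M$. There are polyhedral configurations $(\hat u_j,S_j)$ such that $\hat u_j\to(Q,\chi_A)$ in $L^2(\Omega)$ and $\limsup_j\hat E(\hat u_j,S_j)\le E_0^r(Q,A)$.
\end{proposition}
\begin{proof}
\emph{Step 1: Piecewise affine approximation.}
By reflection in Lipschitz charts and a partition of unity, extend $(Q,\chi_A)|_\Omega$ to a bounded map $u\in SBV^2(U;\Sz\times\R)$ on a ball $U\Supset\Omega$, with equal inner and outer traces on $\partial\Omega$. Thus $|Du|(\partial\Omega)=\HH(J_u\cap\partial\Omega)=0$. Let $u_j$ and $\Phi_j$ be given by Theorem~\ref{thm:CFI}.

The set $J_u$ is covered, up to a null set, by countably many $C^1$ graphs. The trace inequality on both sides of these graphs and (a) show that the one-sided traces of $u_j\circ\Phi_j$ on $J_u$ converge in measure to $u^\pm$. Using (b) and (c), we pass to a subsequence such that the following holds for a.e.\ $x\in J_u$. These traces converge at $x$; for large $j$ the point $\Phi_j(x)$ lies in $J_{u_j}$, and $u_j$ is affine on each of two complementary half-balls centered there; and $\nu_{u_j}(\Phi_j(x))\to\nu_u(x)$. The preimages of the two half-balls have positive lower density at $x$. Hence the two values $u_j^\pm(\Phi_j(x))$ are the two traces of $u_j\circ\Phi_j$ at $x$. Therefore, as unordered pairs,
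\begin{equation}\label{eq:pairs}
\{u_j^+,u_j^-\}(\Phi_j(x))\to\{u^+,u^-\}(x)\qquad\text{for $\HH$-a.e.\ }x\in J_u .
\end{equation}

Among parallel planes, at most countably many meet $\partial\Omega$ in a set of positive area. We can thus choose $z_j\to0$ such that, for $w_j=(q_j,v_j):=u_j(\cdot+z_j)$, the planes bounding the simplices that meet $\Omega$ all intersect $\partial\Omega$ in null sets. We call these planes, and their cells, \emph{old}. We have $w_j\to u$ in $L^1(\Omega)$ and $\nabla w_j\to\nabla u$ in $L^2(\Omega)$. Strict convergence in $U$ gives
\[
\limsup_j|Dw_j|(\Omega)\le|Du|(\overline\Omega)=|Du|(\Omega).
\]
So $w_j\to u$ strictly in $BV(\Omega)$, and the traces converge in $L^1(\partial\Omega)$ \cite[Theorem~3.88]{AFP}. We may assume convergence a.e.\ in $\Omega$ and a.e.\ on $\partial\Omega$.

\emph{Step 2: Thresholding.}
On each old cell $P$ that meets $\Omega$, the function $v_j|_{P\cap\Omega}$ is the restriction of an affine function $v_j^P$. By the coarea formula, a set of levels $t_j\in(1/3,2/3)$ of positive measure satisfies
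\begin{equation}\label{eq:level}
\sum_P\HH\bigl(\{v_j^P=t_j\}\cap P\cap\Omega\bigr)\le3\int_\Omega|\nabla v_j|\,dx\to0 .
\end{equation}
After discarding countably many levels, we may also require that each set $\{v_j^P=t_j\}$ is either empty or a plane that is not old and meets $\partial\Omega$ in a null set. Add these planes to the old ones. Define $\mathsf p_j(q,v):=(T_M(q),1)$ if $v>t_j$, and $\mathsf p_j(q,v):=(0,0)$ otherwise. Let $\hat u_j:=\mathsf p_j(w_j)$ on the cells that meet $\Omega$, using the affine extension of $w_j$, and $\hat u_j:=0$ on the other cells.

Mark a face that meets $\Omega$ in two cases: if it lies in an old plane on which the two adjacent affine pieces of $w_j$ are not identical, or if it lies in one of the sets $\{v_j^P=t_j\}\cap P$. Inside $\Omega$, faces of the first kind are contained in $J_{w_j}$ up to null sets. On every face that meets $\Omega$ and is not of the second kind, $v_j^\pm\ne t_j$, so that $\hat u_j^\pm=\mathsf p_j(w_j^\pm)$. Hence $\hat u_j$ is continuous across unmarked faces in $\Omega$, and we obtain a polyhedral configuration $(\hat u_j,S_j)$.

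\emph{Step 3: Convergence of the energy.}
If $y_j\to y\in\mathcal U$, then $\mathsf p_j(y_j)\to y$. By dominated convergence, $\hat u_j\to u$ in $L^2(\Omega)$, and the potential and wall terms of $\hat E$ converge. The elastic term is at most $\int_\Omega|\nabla q_j|^2dx$, which tends to $\int_A|\nabla Q|^2dx$. Faces of the second kind contribute $o(1)$ by \eqref{eq:level}. Faces of the first kind contribute at most
\[
\operatorname{Lip}(\Phi_j)^2\int_{\Phi_j^{-1}(J_{u_j})}\Bigl[\chi_{\Omega+z_j}\,\hat g\bigl(\mathsf p_j(u_j^+),\mathsf p_j(u_j^-),\nu_{u_j}\bigr)\Bigr]\circ\Phi_j\,d\HH .
\]
Off $\partial\Omega$ we have $\chi_{\Omega+z_j}\circ\Phi_j\to\chi_\Omega$. By (b), \eqref{eq:pairs}, the convergence of the normals, and the symmetry of $\hat g$, dominated convergence shows that this expression tends to $\int_{J_u\cap\Omega}\hat g(u^+,u^-,\nu_u)\,d\HH$.
\end{proof}

\subsection{Construction of the recovery sequence}\label{sec:construction}
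\begin{proposition}[Polyhedral recovery]\label{prop:recovery}
Every polyhedral configuration satisfies $E''(u)\le\hat E(u,S)$.
\end{proposition}
\begin{proof}
Fix $\delta>0$. Constants may depend on $\delta$ and on the configuration, but not on $\eps$.

\emph{Step 1: Choice of profiles.}
Let $\Sigma$ be a marked face with normal $\nu$. By Lemma~\ref{lem:profiles} and continuity, $\overline\Sigma\cap\overline\Omega$ is covered by finitely many relatively open sets, on each of which a single profile has cost at most $\hat g+\delta$. Add finitely many planes that form a fine cubic grid on $\overline\Omega$ and meet $\partial\Omega$ in null sets, and mark exactly the faces contained in $S$. This does not change $\hat E(u,S)$. Each marked face $\Sigma$ now has a profile $\pi_\Sigma$ with
\begin{equation}\label{eq:faceprofile}
\mathcal J(\pi_\Sigma;u^+,u^-,\nu)\le\hat g(u^+,u^-,\nu)+\delta\qquad\text{on }\Sigma\cap\overline\Omega .
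\end{equation}

Similarly, there are $\varphi_1,\dots,\varphi_n\in\mathcal P$ with $\min_iJ_r(\varphi_i;q,\nu)\le m_r(q,\nu)+\delta$ for all $|q|\le M$ and $\nu\in\mathbb S^2$. Partition $\partial\Omega\setminus K$ into Borel sets according to the first index that attains this minimum at $(Q(y),\nu_\Omega(y))$. Choose compact subsets of almost full measure, and a smooth partition of unity $\theta_1,\dots,\theta_n$ on $\R^3$ with $\theta_i=1$ on the $i$th compact set. Put $\varphi(x,z):=\sum_i\theta_i(x)\varphi_i(z)$. The cost $J_r$ is bounded on convex combinations of the $\varphi_i$, uniformly for $|q|\le M$. So the compact sets can be chosen such that
\begin{equation}\label{eq:wallprofile}
\int_{\partial\Omega}v\,J_r(\varphi(y,\cdot);Q,\nu_\Omega)\,d\HH\le\int_{\partial\Omega}v\,m_r(Q,\nu_\Omega)\,d\HH+\delta\bigl(\HH(\partial\Omega)+1\bigr).
\end{equation}
Fix $R$ larger than all the chosen $\Lambda$, and such that all the chosen members of $\mathcal P$ equal $1$ on $[R,\infty)$.

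\emph{Step 2: Faces.}
Let $D:=\dist(\cdot,K_1)$ and $\rho:=\sqrt{\eps+\kappa}$. Since $\eps+\kappa=o(\rho)$, for small $\eps$ a point with $D>\rho/2$ is within distance $2R(\eps+\kappa)$ of at most one plane. We first define $(\tilde Q,\tilde\phi)$ on $\Omega\cap\{D>\rho/2\}$.

Let $\Sigma$ be marked, with adjacent cells $P^\pm$, normal $\nu$ pointing into $P^+$, and profile $(\varphi^-,\varphi^+,\Lambda,h)$. For $x=y+t\nu$ with $y\in\Sigma$ and $|t|<R(\eps+\kappa)$, put $\tau:=\beta(t/(\kappa\Lambda))$ and
\begin{align*}
\tilde Q(x)&:=(1-\tau)Q_{P^-}(x)+\tau Q_{P^+}(x)+h(\tau),\\
\tilde\phi(x)&:=v_{P^-}\,\varphi^-\Bigl(-\frac t\eps\Bigr)+v_{P^+}\,\varphi^+\Bigl(\frac{t-\kappa\Lambda}\eps\Bigr).
\end{align*}
Outside these slabs let $(\tilde Q,\tilde\phi):=u$. The definitions agree for $|t|=R(\eps+\kappa)$, and the lateral boundaries of the slabs lie in $\{D<\rho/2\}$. The pair is therefore locally Lipschitz. It satisfies
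\begin{equation}\label{eq:bounds}
|\tilde Q|\le3M,\qquad0\le\tilde\phi\le v,\qquad|\nabla\tilde Q|\le C/\kappa,\qquad|\nabla\tilde\phi|\le C/\eps .
\end{equation}

In a gap $\{0<t<\kappa\Lambda\}$ we have $\tilde\phi=0$, $\tilde Q=c(\tau)+O(\kappa)$, and $\kappa\nabla\tilde Q=\Lambda^{-1}c'(\tau)\otimes\nu+O(\kappa)$, where $c$ is the curve of the profile with endpoints $Q^\pm(y)$. So the integral of $\mathsf e_\eps$ across the gap is the last term of $\mathcal J$, up to $o(1)$ uniformly in $y$.

Outside the gaps $\tilde Q=Q$. There the first term in \eqref{eq:split} is at most $v(|\nabla Q|^2+f(Q))$, and the last is $O(\kappa)$. The term $\mathsf t_\eps$ vanishes except in the layers $\{-R\eps<t<0\}$ and $\{0<t-\kappa\Lambda<R\eps\}$. In these layers $\tilde Q$ differs from the corresponding trace at $y$ by $O(\eps+\kappa)$. Since $1/r_\eps\to1/r$, the integrals of $\mathsf t_\eps$ across them equal $v^\pm J_r(\varphi^\pm;Q^\pm(y),\nu)+o(1)$. Only points $y$ within distance $R(\eps+\kappa)$ of $\Omega$ contribute, and $\HH(\Sigma\cap\partial\Omega)=0$. By \eqref{eq:faceprofile},
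\begin{equation}\label{eq:faces}
\limsup_{\eps\to0}\int_{\Omega\cap\{D>\rho/2\}}\mathsf e_\eps(\tilde Q,\tilde\phi)\,dx\le\int_\Omega v\bigl(|\nabla Q|^2+f(Q)\bigr)dx+\int_{S\cap\Omega}(\hat g+\delta)\,d\HH .
\end{equation}

\emph{Step 3: Edges.}
Set
\[
Q_\eps:=\beta\Bigl(\frac{D-\rho+\kappa}\kappa\Bigr)\tilde Q,\qquad\hat\phi_\eps:=\beta\Bigl(\frac{D-\rho}\eps\Bigr)\tilde\phi,
\]
both extended by zero to $\{D\le\rho/2\}$. They belong to $W^{1,\infty}(\Omega)$. Their energy density vanishes on $\{D<\rho-\kappa\}$ and equals $\mathsf e_\eps(\tilde Q,\tilde\phi)$ on $\{D>\rho+\eps\}$.

As $K_1$ is a finite union of lines, the shells $\Omega\cap\{\rho-\kappa<D<\rho\}$ and $\Omega\cap\{\rho<D<\rho+\eps\}$ have volumes at most $C\rho\kappa$ and $C\rho\eps$. In the first shell $\hat\phi_\eps=0$, and the density is at most $C/\kappa$ by \eqref{eq:bounds}. In the second, $\hat\phi_\eps|\nabla Q_\eps|\le C$, because $\tilde\phi$ vanishes in the gaps. The density there is at most $C/\eps+C/\kappa\le C/\eps$, since $r>0$. So the shells contribute $O(\rho)$, and $\limsup_\eps\int_\Omega\mathsf e_\eps(Q_\eps,\hat\phi_\eps)\,dx$ is bounded by the right side of \eqref{eq:faces}.

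\emph{Step 4: The wall.}
Let $\psi_\eps(x):=\varphi(x,\delta_\Omega(x)/\eps)$ and $\phi_\eps:=\min\{\hat\phi_\eps,\psi_\eps\}$. Then $(Q_\eps,\phi_\eps)\in\mathcal X$ and $|Q_\eps|\le3M$. The pair equals $u$ outside a set whose measure tends to zero, so it converges to $u$ in $L^2$. Since $\{\psi_\eps<\hat\phi_\eps\}\subset\{v=1\}$, formula \eqref{eq:split} gives
\[
\mathsf e_\eps(Q_\eps,\phi_\eps)\le\mathsf e_\eps(Q_\eps,\hat\phi_\eps)+v\,\mathsf t_\eps(Q_\eps,\psi_\eps)\qquad\text{a.e.\ in }\Omega .
\]
The last term vanishes for $\delta_\Omega>R\eps$. Set
\[
H(x,\nu,z):=v(x)\bigl(w_pF(Q(x),\nu)^2|\partial_z\varphi(x,z)|^2+B_r(Q(x),\varphi(x,z))\bigr).
\]
Let $\zeta:\R^3\to[0,1]$ be continuous and zero in a neighborhood of $K$. Then $\zeta H$ is continuous, and for small $\eps$ we have $Q_\eps=Q$ on $\Omega\cap\{\zeta>0\}$. Also $\eps\nabla\psi_\eps=\partial_z\varphi\,\nabla\delta_\Omega+O(\eps)$. Hence, uniformly on $\{0<\delta_\Omega<R\eps\}$ and with $C$ independent of $\zeta$,
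\[
\eps\,v\,\mathsf t_\eps(Q_\eps,\psi_\eps)\le\zeta H(x,-\nabla\delta_\Omega,\delta_\Omega/\eps)+C(1-\zeta)+o(1).
\]
Apply Lemma~\ref{lem:layer}, and then let $\zeta\uparrow\chi_{\R^3\setminus K}$. Since $\HH(K\cap\partial\Omega)=0$, the upper limit of $\int_\Omega v\,\mathsf t_\eps(Q_\eps,\psi_\eps)\,dx$ is at most the left side of \eqref{eq:wallprofile}. Altogether,
\[
E''(u)\le\hat E(u,S)+\delta\bigl(\HH(S\cap\Omega)+\HH(\partial\Omega)+1\bigr),
\]
and $\delta$ is arbitrary.
\end{proof}

Propositions~\ref{prop:density} and~\ref{prop:recovery}, with the lower semicontinuity of $E''$, prove \eqref{eq:goal} for $r>0$.

\subsection{The fast-relaxation regime}
\begin{lemma}[Approximation with zero trace]\label{lem:zero}
Let $(Q,A)\in\mathcal X_0$ with $|Q|\le M$ and $E_0^0(Q,A)<\infty$. There are smooth open sets $A_j\Subset\Omega$ and Lipschitz fields $Q_j$, compactly supported in $A_j$ and with $|Q_j|\le M$, such that
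\[
Q_j\to Q\text{ in }H^1(\R^3),\qquad\chi_{A_j}\to\chi_A\text{ in }L^1,\qquad\HH(\partial A_j)\to\HH(\partial^*A).
\]
\end{lemma}
\begin{proof}
Recall that $Q\in H^1(\R^3;\Sz)$. Cover $\partial\Omega$ by finitely many Lipschitz charts with inward vertical directions $e_i$. Let $Y:=\sum_i\theta_ie_i$, where the $\theta_i\ge0$ are smooth and compactly supported in the charts, and $\sum_i\theta_i>0$ on $\partial\Omega$. For small $s>0$, the diffeomorphism $\mathrm{id}+sY$ maps $\overline\Omega$ into $\Omega$. Indeed, $x+sY(x)$ is reached from $x$ by the successive steps $s\theta_i(x)e_i$, and each nonzero step stays in its chart and sends points of $\overline\Omega$ into $\Omega$. These maps tend to the identity in $C^1$. So the transported fields converge in $H^1$, and the transported sets converge in $L^1$ and in perimeter. By a diagonal argument we may thus assume $A\Subset\Omega$.

Let $\varrho_\sigma$ be standard mollifiers, with $\sigma\to0$ along a sequence, and let $u_\sigma:=\chi_A*\varrho_\sigma$. For each $t\in(0,1)$, the sets $\{u_\sigma>t\}$ converge to $A$ in measure. We have $\int|\nabla u_\sigma|\,dx\le\HH(\partial^*A)$. By the coarea formula, Fatou's lemma, and lower semicontinuity, for a.e.\ $t$ the lower limit of the perimeters of these sets equals $\HH(\partial^*A)$. Using Sard's theorem, we find $t\in(0,1/2)$ and a subsequence for which the sets $A_\sigma:=\{u_\sigma>t\}$ are smooth and have the required properties.

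Put $Q_\sigma:=\beta(4u_\sigma-2)\,(Q*\varrho_\sigma)$. This field is supported in $\{u_\sigma\ge1/2\}\Subset A_\sigma$. Since $Q$ and $\nabla Q$ vanish a.e.\ outside $A$, we have $Q_\sigma\to Q$ and $\beta(4u_\sigma-2)\nabla(Q*\varrho_\sigma)\to\nabla Q$ in $L^2$. The remaining part of $\nabla Q_\sigma$ is bounded by $C\sigma^{-1}|Q*\varrho_\sigma|$. It vanishes a.e.\ outside $G_\sigma:=\{1/2<u_\sigma<3/4\}$, and $|G_\sigma|\to0$. For $x\in G_\sigma$, the field $Q$ vanishes on a subset of the ball $B(x,\sigma)$ of measure at least $c\sigma^3$. Poincar\'e's inequality gives
\[
\sigma^{-2}|Q*\varrho_\sigma(x)|^2\le\frac C{|B(x,\sigma)|}\int_{B(x,\sigma)}|\nabla Q|^2dy .
\]
As a function of $x$, the right side converges in $L^1(\R^3)$. Its integral over $G_\sigma$ therefore tends to zero.
\end{proof}

For a pair $(Q_j,A_j)$ as in the lemma, take $Q_\eps:=Q_j$ and $\phi_\eps:=\varphi(\delta_{A_j}/\eps)$ with $\varphi\in\mathcal P$. For small $\eps$, the field $Q_j$ vanishes wherever $\phi_\eps\ne1$. By Lemma~\ref{lem:layer}, the energies converge to
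\[
\int_{A_j}\bigl(|\nabla Q_j|^2+f(Q_j)\bigr)dx+J_\infty(\varphi;0,\nu)\,\HH(\partial A_j),
\]
where $J_\infty(\varphi;0,\nu)$ does not depend on $\nu$. Lemma~\ref{lem:profiles} gives $E''(Q_j,\chi_{A_j})\le E_0^0(Q_j,A_j)$. Letting $j\to\infty$ proves \eqref{eq:goal} for $r=0$.

\subsection{Proof of the upper-bound inequality}\label{sec:assembly}
\emph{Volume correction.}
Let $(Q,A)\in\mathcal A_0$ have finite energy and $|Q|\le M$. Let $(Q_\eps,\phi_\eps)$ attain $E''(Q,\chi_A)$. We use a standard volume-fixing variation. As $\Omega$ is connected and $0<|A|<|\Omega|$, there is $Y\in C_c^\infty(\Omega;\R^3)$ with $\int_A\dv Y\,dx\ne0$. For small $|s|$, the map $\Psi_s:=\mathrm{id}+sY$ is a diffeomorphism of $\Omega$, and
\[
\int_\Omega\phi_\eps\circ\Psi_s^{-1}dx=\int_\Omega\phi_\eps\det(I+sDY)\,dx\to\int_A\det(I+sDY)\,dx
\]
uniformly in $s$. At $s=0$ the limit equals $V_0$ and has nonzero derivative. Hence there are $s_\eps\to0$ with $(Q_\eps,\phi_\eps)\circ\Psi_{s_\eps}^{-1}\in\mathcal A$ for small $\eps$. This sequence has the same $L^2$ limit. For $|q|\le3M$ and any matrix $G$ we have $F(q,G\xi)\le(1+C_M|G-I|)F(q,\xi)$. By a change of variables, the energy grows at most by a factor $1+C_M|s_\eps|$.

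\emph{Removal of the bound on $Q$.}
Let $(Q,A)\in\mathcal X_0$ have finite energy. Convexity in $q$ and $F(q,\nu)\ge1$ give
\[
F(T_M(q),\nu)\le\max\{F(0,\nu),F(q,\nu)\}\le CF(q,\nu),
\]
so $m_r(T_M(q),\nu)\le Cm_r(q,\nu)$. Also $d(T_M(p),T_M(q))\le d(p,q)$, $f(T_M(q))\le C(1+f(q))$, $|\nabla T_M(Q)|\le|\nabla Q|$, and $J_{T_M(Q)}\subset J_Q$. Dominated convergence yields
\begin{equation}\label{eq:truncation}
\limsup_{M\to\infty}E_0^r(T_M(Q),A)\le E_0^r(Q,A).
\end{equation}
Since $Q\in L^4$, we have $T_M(Q)\to Q$ in $L^2$. A diagonal argument completes the proof of Theorem~\ref{thm:main}(iii).\qed

\section{Minimizers, Wall Contact, and Cracks}\label{sec:min}
\subsection{Convergence of minimizers}
\begin{lemma}\label{lem:lsc}
If $(Q_j,A_j)\in\mathcal X_0$ and $\sup_jE_0^r(Q_j,A_j)<\infty$, then a subsequence of $(Q_j,\chi_{A_j})$ converges in $L^2$ to $(Q,\chi_A)$, with $(Q,A)\in\mathcal X_0$ and $E_0^r(Q,A)\le\liminf_jE_0^r(Q_j,A_j)$.
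\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}(iii), choose $\eps_j\to0$ and pairs in $\mathcal X$ within distance $1/j$ of $(Q_j,\chi_{A_j})$ in $L^2$, whose energy $E_{\eps_j}$ is at most $E_0^r(Q_j,A_j)+1/j$. Apply parts (i) and (ii) to these pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
For fixed $\eps$ and $\kappa$, the energy controls the $H^1$ norms of $Q$ and $\phi$; see \eqref{eq:W11} for the $L^2$ norm of $Q$. The integrand is continuous, nonnegative, and convex in the gradients, and $\mathcal A$ is nonempty and weakly closed. So the direct method gives a minimizer. The pair $(0,A)$, with $A$ the intersection of $\Omega$ and a suitable half-space, lies in $\mathcal A_0$ and has finite energy. Theorem~\ref{thm:main} now shows that minimizers converge, up to subsequences, to a minimizer of $E_0^r$. It also shows that $\min_{\mathcal A}E_{\eps,\kappa}\to e(r):=\min_{\mathcal A_0}E_0^r$ whenever $\eps,\kappa\to0$ and $\kappa/\eps\to r$.

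If $r_j\to r$, we can therefore choose $\eps_j,\kappa_j\to0$ with $\kappa_j/\eps_j\to r$ and $|\min_{\mathcal A}E_{\eps_j,\kappa_j}-e(r_j)|\le1/j$. Hence $e(r_j)\to e(r)$. The last assertion follows because every sequence of ratios has a subsequence that converges in $[0,+\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}{\rm(iii)}]
Apply \eqref{eq:truncation} and Lemma~\ref{lem:zero} to a minimizer. Correct the volumes of the sets $A_j$ by maps $\Psi_{s_j}$ with $s_j\to0$, as in Section~\ref{sec:assembly}. The resulting pairs lie in $\mathcal A_0^{\rm reg}$, and the correction changes their energy by $o(1)$.
\end{proof}

\subsection{Contact with the wall}
\begin{proof}[Proof of Theorem~\ref{thm:gap}{\rm(i)}]
We first check the hypothesis for large $\lambda$. By dominated convergence, $\int_0^1\sqrt{B_r(q,s)}\,ds=\sqrt{w_p}/6+o(|q|)$ as $q\to0$. Expanding $F$, we find a constant $c_1>0$ such that, uniformly in $\nu$,
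\[
m_r(q,\nu)=\sigma_0+c_1\,\nu\cdot q\nu+o(|q|).
\]
Approximating $\frac13I-\nu_\Omega\otimes\nu_\Omega$ in $L^1(\partial\Omega)$, choose $P\in C^\infty(\R^3;\Sz)$ with $\int_{\partial\Omega}\nu_\Omega\cdot P\nu_\Omega\,d\HH<0$. For small $t>0$, the field $Q_0:=tP$ satisfies
\[
\int_\Omega|\nabla Q_0|^2dx+\int_{\partial\Omega}m_r(Q_0,\nu_\Omega)\,d\HH<\sigma_0\HH(\partial\Omega).
\]
Finally, $\int_\Omega f(Q_0)\,dx\to0$ as $\lambda\to\infty$.

Now assume the hypothesis. Let $\mathcal I(V)$ be the infimum of $E_0^r$ over the pairs in $\mathcal X_0$ with $|A|=V$. Then $\mathcal I(|\Omega|)<\sigma_0\HH(\partial\Omega)$. If $|Q|\le M$, removing a small ball of radius $\rho$ from the configuration $(Q,\Omega)$ raises the energy by at most $C_M\rho^2$. Together with \eqref{eq:truncation}, this gives $\limsup_{V\uparrow|\Omega|}\mathcal I(V)\le\mathcal I(|\Omega|)$.

If the conclusion fails, there are pairs $(Q_j,A_j)$ with $\HH(\Sw)=0$, $|A_j|\to|\Omega|$, and $\limsup_jE_0^r(Q_j,A_j)\le\mathcal I(|\Omega|)$. Let $E^U$ be the functional \eqref{eq:limit} for a ball $U\Supset\Omega$ as container. For $A\subset\Omega$,
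\[
E^U(Q,A)=E_0^r(Q,A)+\frac{w_v}2\int_{\partial^*A\cap\partial\Omega}|Q^-|^2d\HH .
\]
In particular $E^U(Q_j,A_j)=E_0^r(Q_j,A_j)$. Lemma~\ref{lem:lsc}, applied in $U$, gives a limit $(Q,\Omega)$ with
\[
E_0^r(Q,\Omega)+\frac{w_v}2\int_{\partial\Omega}|Q^-|^2d\HH\le\mathcal I(|\Omega|)\le E_0^r(Q,\Omega).
\]
So $Q^-=0$ on $\partial\Omega$, and $\mathcal I(|\Omega|)=E_0^r(Q,\Omega)\ge\sigma_0\HH(\partial\Omega)$. This is a contradiction.
\end{proof}

\subsection{A container that forces cracks}
We use a long, slightly bent, almost full channel. The walls align the director with each arm, and the parameters make a crack at the bend cheaper than either elastic bending or a pair of free surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:gap}{\rm(ii)}]
For $\vartheta\in(0,1)$, $L\in\mathbb N$, and $\tau\in(0,1)$, take
\begin{gather*}
\Omega:=\{x:|x_1|<L,\ 0<x_2-\vartheta|x_1|<1,\ 0<x_3<1\},\\
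w_p:=\tau,\qquad w_v:=\tau/\vartheta,\qquad V_0:=|\Omega|-\tau .
\end{gather*}
We show that the conclusion holds if $\vartheta$ is small, then $L$ is large, and then $\tau$ is small. Constants $c,C>0$ are independent of $\vartheta$, $L$, and $\tau$. For $q\in\mathcal N$ we have $m_r(q,\nu)=\tau kF(q,\nu)$, where
\[
k:=2\int_0^1\Bigl(W(s)+\frac{s_+^2}{3r\vartheta}(1-s)^2\Bigr)^{1/2}ds,\qquad\frac13\le k\le C\vartheta^{-1/2}.
\]

\emph{Step 1: A cracked competitor.}
Let $n^\pm:=(1,\pm\vartheta,0)/\sqrt{1+\vartheta^2}$, and take the field equal to $q_{n^\pm}$ on $\{\pm x_1>0\}$. Since
\begin{equation}\label{eq:FN}
F(q_n,\nu)=\bigl(1+\omega s_+^2(n\cdot\nu)^2\bigr)^{1/2},
\end{equation}
we have $F=1$ on $\partial\Omega$, except on the two end faces. These faces and the crack $\Omega\cap\{x_1=0\}$ have area $1$, and $d(q_{n^+},q_{n^-})\le C\vartheta$. Removing a ball of volume $\tau$ costs $o(\tau)$. Hence
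\begin{equation}\label{eq:competitor}
\limsup_{\tau\to0}\tau^{-1}\min_{\mathcal A_0}E_0^r\le k\bigl(\HH(\partial\Omega)+C\bigr).
\end{equation}

\emph{Step 2: Limits of uncracked configurations.}
Suppose that the conclusion fails along a sequence $\tau_j\to0$. Choose admissible pairs $(Q_j,A_j)$ with $\HH(\Sc)=0$ and energy within $\tau_j^2$ of the minimum. Let $E^*$ be the functional \eqref{eq:limit} with $w_p=1$, $w_v=1/(2\vartheta)$, and ratio $r/2$. Its transition density is $m_r/\tau_j$, so
\begin{equation}\label{eq:star}
\tau_j^{-1}E_0^r(Q_j,A_j)\ge E^*(Q_j,A_j)+\frac1{4\vartheta}\,\alpha_j,\qquad\alpha_j:=\int_{\Omega\cap\partial^*A_j}|Q_j^-|^2d\HH .
\end{equation}
By Lemma~\ref{lem:lsc} for $E^*$, a subsequence converges to some $(Q,\Omega)$. The bulk energies tend to zero by \eqref{eq:competitor}, so $Q\in\mathcal N$ a.e.

In the rest of the proof, jump sets are taken in $\Omega$. Fix $\Theta\in C_c^1(\Sz\setminus\{0\};\Sz)$, extended by zero, with $\Theta(q)=q$ on $\mathcal N$. Then $\Theta(Q_j)\to Q$ in $L^1$ and $\nabla\Theta(Q_j)\to0$ in $L^2$. As there are no cracks, $\Theta(Q_j)$ jumps only at those points of the free surface where $|Q_j^-|\ge c$. So $\HH(J_{\Theta(Q_j)})\le C\alpha_j$. By \eqref{eq:ambrosio}, $\nabla Q=0$ and $\HH(J_Q)\le C\liminf_j\alpha_j$. Now \eqref{eq:competitor}, \eqref{eq:star}, and Lemma~\ref{lem:lsc} give
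\[
k\int_{\partial\Omega}F(Q^-,\nu_\Omega)\,d\HH+\frac c\vartheta\HH(J_Q)\le k\bigl(\HH(\partial\Omega)+C\bigr).
\]
Since $F\ge1$, we conclude that
\begin{equation}\label{eq:rigid}
\int_{\partial\Omega}\bigl(F(Q^-,\nu_\Omega)-1\bigr)d\HH\le C,\qquad\HH(J_Q)\le C\sqrt\vartheta .
\end{equation}

\emph{Step 3: Rigidity.}
A bounded $SBV^2$ function with zero approximate gradient takes countably many values, and the perimeters of its level sets add up to twice the area of its jump set \cite[Theorems~4.17 and~4.23]{AFP}. For integers $|i|<L$ let $D_i:=\Omega\cap\{|x_1-i|<1\}$. These blocks have volume $2$ and are uniformly bi-Lipschitz to a box. Poincar\'e's inequality for the characteristic functions of the level sets gives
\[
\sum_q\min\bigl\{|D_i\cap\{Q=q\}|,\ |D_i\cap\{Q\ne q\}|\bigr\}\le C\HH(J_Q\cap D_i).
\]
Fix $\vartheta$ so small, independently of $L$, that the right side is less than $1/2$ by \eqref{eq:rigid}. Then each block has a value $q^i\in\mathcal N$ with $|D_i\cap\{Q\ne q^i\}|\le C\HH(J_Q\cap D_i)<1/2$. Consecutive blocks overlap in volume $1$, so all the $q^i$ equal one tensor $q_n$. Also $|DQ|(D_i)\le C\HH(J_Q\cap D_i)$. Summing the trace inequalities in the blocks, we obtain
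\[
\int_{\partial\Omega}|Q^--q_n|\,d\HH\le C\HH(J_Q)\le C .
\]
Since $F(\cdot,\nu)$ is $\sqrt\omega$-Lipschitz, \eqref{eq:rigid} implies $\int_{\partial\Omega}(F(q_n,\nu_\Omega)-1)\,d\HH\le C$.

On the other hand, each of the vectors $(0,0,1)$ and $\nu^\pm:=(\mp\vartheta,1,0)/\sqrt{1+\vartheta^2}$ is normal to a part of $\partial\Omega$ of area at least $L$, and
\[
n_3^2+(n\cdot\nu^+)^2+(n\cdot\nu^-)^2=n_3^2+\frac{2(\vartheta^2n_1^2+n_2^2)}{1+\vartheta^2}\ge\vartheta^2 .
\]
By \eqref{eq:FN}, the same integral is at least $cL\vartheta^2$. This is a contradiction for large $L$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
In every scaling regime, the diffuse droplet energy has the explicit $\Gamma$-limit \eqref{eq:limit} on sets of finite perimeter and $SBV^2$ tensor fields. This settles the problem left open in \cite{GWZ} and gives convergence of minimizers. When $\kappa/\eps\to0$, regular droplets suffice to compute the limiting minimal energy. In all other regimes they may fail to do so, because minimizers can touch the wall or crack.

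We have not studied the regularity of the free surface and of the crack set of a minimizer. We also do not know whether, for $r>0$, minimizers touch the wall for all volumes and material constants.

\appendix
\section{The geodesic distance}
\begin{lemma}\label{lem:distance}
The distance $d$ is given by \eqref{eq:d}.
\end{lemma}
\begin{proof}
We have $|c||c'|\ge\frac12|(|c|^2)'|$. So a curve from $p$ to $q$ through the origin costs at least $\frac12(|p|^2+|q|^2)$, with equality for two radial segments. This settles the case in which $p$ or $q$ is zero.

Otherwise let $\alpha\in[0,\pi]$ be the angle between $p$ and $q$, and let $\alpha_*:=\min\{\alpha,\pi/2\}$. The right side of \eqref{eq:d} equals $\frac12\bigl||q|^2e^{2i\alpha_*}-|p|^2\bigr|$, which is at most $\frac12(|p|^2+|q|^2)$. Write a curve that avoids the origin as $c=\rho e$ with $\rho>0$ and $|e|=1$. Set
\[
\theta(t):=\min\Bigl\{\alpha_*,\int_0^t|e'|\,ds\Bigr\},\qquad z:=\tfrac12\rho^2\exp(2i\theta)\in\mathbb C .
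\]
Then $\theta(1)=\alpha_*$ and $|z'|=\rho(\rho'^2+\rho^2\theta'^2)^{1/2}\le|c||c'|$. Hence $\int_0^1|c||c'|\,dt\ge|z(1)-z(0)|$, which proves the lower bound.

If $\alpha\ge\pi/2$, the two radial segments attain this bound. If $\alpha<\pi/2$, identify a plane through $0$, $p$, and $q$ with $\mathbb C$ so that $p=|p|$ and $q=|q|\exp(i\alpha)$. The segment $z$ from $p^2/2$ to $q^2/2$ avoids $(-\infty,0]$. The curve $c:=\sqrt{2z}$ joins $p$ to $q$ and satisfies $|c||c'|=|z'|$.
\end{proof}

\end{document}
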